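\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\cov}{cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
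\newtheorem{fact}[theorem]{Fact}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finite order and point-finiteness]{Coverings of normed spaces by balls: finite order and point-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klee (1981) proved that the non-separable space $\ell_1(2^{\aleph_0})$ is a disjoint union of closed balls. We show that nothing similar happens in separable Banach spaces, whatever the norm: if such a space is infinite dimensional, each of its coverings by balls has points that lie in arbitrarily many balls. The same holds for convex bodies with a bounded ratio of outer to inner radius. In particular, these spaces have no star-$n$-finite covering by balls, as De Bernardi, Russo, Sezgek, and Somaglia had suggested. Their suggestion was made for all separable normed spaces, and in that generality we disprove it: for norms on $c_{00}$ arbitrarily close to the $\ell_1$ norm, there is a tiling by unit balls in which each ball meets at most two others. We also prove that separable octahedral Banach spaces, such as $\ell_1$, $L_1[0,1]$, and $C[0,1]$, have no point-finite covering by balls. This solves the problem of star-finite coverings of $\ell_1$, and it extends to $p=1$ a theorem of Fonf, Levin, and Zanco on $L_p$ spaces.
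\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A covering has \emph{order at most $n$} if no point belongs to more than $n$ of its members. By Lebesgue's covering theorem, a finite covering of a $d$-dimensional cube by small closed sets has order at least $d+1$, so one might expect coverings of infinite-dimensional spaces by bounded closed sets to have infinite order. To apply Lebesgue's theorem, however, one needs some form of local finiteness, and this is seldom available. Corson \cite{Corson} proved that no infinite-dimensional reflexive space has a locally finite covering by bounded convex sets, and Fonf and Zanco \cite{FZ06} showed that only $c_0$-saturated Banach spaces can have one.

In fact, the expectation is wrong. Building on Stone's work in $\R^d$ \cite{Stone}, Marchese and Zanco \cite{MZ} gave every Banach space a tiling of order $2$ by bounded convex bodies. Their construction uses arbitrarily thin tiles. Klee \cite{Klee81} even obtained order $1$ with balls of radius $1$, in the spaces $\ell_1(\kappa)$ with $\kappa^{\aleph_0}=\kappa$, which are not separable. These examples leave open whether a separable infinite-dimensional Banach space can have a covering of finite order by balls.

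Two related finiteness conditions have been studied for particular classes of norms. A covering is \emph{point-finite} if each point lies in finitely many members. In response to a question in \cite{Klee81}, Fonf and Zanco \cite{FZ14} proved that $\ell_2$ has no point-finite covering by balls. Fonf, Levin, and Zanco \cite{FLZ} asked which Banach spaces have one, and they excluded the separable infinite-dimensional spaces that are both uniformly rotund and uniformly smooth. De Bernardi \cite{DB} extended this to densities below $2^{\aleph_0}$. Some hypothesis is needed here, because the usual tiling of $c_0$ by cubes is locally finite.

A covering is \emph{star-finite} if each member meets finitely many others, and \emph{star-$n$-finite} if each member meets at most $n$ others. De Bernardi, Somaglia, and Vesel\'y \cite{DSV} ruled out star-finite coverings by balls for $c_0$ and for infinite-dimensional LUR or uniformly smooth Banach spaces, and constructed them in all normed spaces of countable dimension. The work closest to ours is the recent paper by De Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS}. They consider the problem of whether $\ell_1$ has a star-finite covering by balls and give a partial answer: for infinite $\kappa<2^{\aleph_0}$, the space $\ell_1(\kappa)$ has no star-$n$-finite one. Their method requires an $n$-dimensional subspace on which every ball cuts out a ball, a point, or the empty set. They then suggest that star-$n$-finite coverings by balls might not exist in any infinite-dimensional separable normed space.

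Our first result confirms this for Banach spaces, under weaker hypotheses on both the order and the shape of the sets. We call a family of closed convex sets \emph{uniformly fat} if, for some constant $L$, each member lies between two concentric balls whose radii have ratio $L$. No bound on the radii themselves is imposed.

\begin{mainth}\label{mth: order}
Let $X$ be an infinite-dimensional separable Banach space. Then $X$ has no uniformly fat covering of finite order. In particular, $X$ has no covering of finite order by balls, and no star-$n$-finite covering by balls for any $n\in\N$.
\end{mainth}

The examples above show that neither fatness nor separability can be dropped, and that finite order cannot be replaced by point-finiteness. The theorem also applies to normal convex tilings, such as Preiss' tiling of $\ell_2$ \cite{Preiss}. Hence no tiling of $\ell_2$ combines the features of those in \cite{Preiss} and \cite{MZ}.

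As in \cite{FLZ,DSV,DRSS}, the proof applies the Baire category theorem to a closed set at which the covering accumulates. The difficulty for a general norm is that sections of balls by a fixed finite-dimensional subspace can be arbitrarily thin, so the subspace has to be adapted to the covering. Using Ramsey's theorem, we show that fat bodies which accumulate at a point with bounded overlap must have sharp corners there, in as many independent directions as we wish. We then cut through these corners and apply an elementary maximum principle for convex coverings.

Our second result excludes all point-finite coverings for a class of norms far from those treated in \cite{FLZ,DB}. The definition of octahedrality is recalled in Section~\ref{sec: prelim}.

\begin{mainth}\label{mth: octa}
The following spaces have no point-finite covering by balls:
\begin{enumerate}
\item\label{i: octa} separable octahedral Banach spaces, such as $\ell_1$, $L_1[0,1]$, and $C[0,1]$;
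\item\label{i: ell1} the spaces $\ell_1(\kappa)$, for $\aleph_0\leq\kappa<2^{\aleph_0}$.
\end{enumerate}
\end{mainth}

Since star-finite coverings are point-finite, this solves the problem about $\ell_1$ from \cite{DRSS}. It also adds the case $p=1$ to the result of \cite{FLZ} on $L_p$ spaces.\footnote{The introduction of \cite{DRS} quotes the result of \cite{DB} for $\ell_p(\Gamma)$ with $1\leq p<\infty$. The theorems of \cite{DB} assume uniform rotundity and uniform smoothness, so they concern $1<p<\infty$ only.} By Klee's tiling, \ref{i: ell1} fails for $\kappa=2^{\aleph_0}$.

Finally, completeness is essential in Theorem~\ref{mth: order}, and the suggestion of \cite{DRSS} fails for normed spaces.

\begin{mainth}\label{mth: example}
For every $\e\in(0,1)$ there is a polyhedral norm $\|\cdot\|$ on $c_{00}$ with
\[ (1+\e)^{-1}\|x\|_1\leq\|x\|\leq\|x\|_1 \qquad (x\in c_{00}), \]
such that $(c_{00},\|\cdot\|)$ has a star-$2$-finite tiling by balls of radius $1$.
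\end{mainth}

One cannot take $\e=0$: by \cite{DRSS}, the space $(c_{00},\|\cdot\|_1)$ has neither a tiling by balls nor a star-$n$-finite covering by balls.

We do not decide whether some infinite-dimensional separable Banach space has a star-finite covering by balls with no bound on the number of neighbours. By our results, such a covering would have infinite order and the norm could not be octahedral.

After the preliminaries in Section~\ref{sec: prelim}, the three theorems are proved in Sections~\ref{sec: order}, \ref{sec: octa}, and \ref{sec: example}, respectively.

\section{Preliminaries and notation}\label{sec: prelim}
All normed spaces are real. We write $X^*$ for the dual of $X$, and $B_X$ and $S_X$ for its closed unit ball and unit sphere. The closed ball with centre $c$ and radius $r$ is $B(c,r)$. A \emph{ball} is closed and has positive radius; when singletons are also allowed, we speak of \emph{possibly degenerate} balls. A \emph{polytope} is the convex hull of a non-empty finite set, and it may have empty interior. A norm is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope.

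A \emph{tiling} is a covering by closed convex sets whose interiors are non-empty and pairwise disjoint. For a family $\cC$ of subsets of $X$ and $x\in X$, we put $\cC_x\coloneqq\{C\in\cC\colon x\in C\}$. A star-$n$-finite family has order at most $n+1$. Given a set $Z\subseteq X$, we say that $C$ is \emph{nowhere dense in $Z$} if $C\cap Z$ is nowhere dense in the relative topology of $Z$.

\begin{defi}
A family $\cC$ of closed convex subsets of $X$ is \emph{uniformly fat} if there is $L\geq1$ such that, for each $C\in\cC$, there are $c\in X$ and $\rho>0$ with
\[ B(c,\rho)\subseteq C\subseteq B(c,L\rho). \]
\end{defi}

\begin{defi}
Let $\cC$ be a covering of $X$. A point is \emph{unprotected} if none of its neighbourhoods is covered by finitely many members of $\cC$. We denote the set of unprotected points by $U(\cC)$.
\end{defi}

The name follows the protective families of \cite{Klee86,DRSS}. The set $U(\cC)$ is closed, and each compact set disjoint from it is covered by finitely many members of $\cC$.

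We will use two standard facts. For the first, see also \cite[Lemma~2.2]{DSV}.

\begin{fact}\label{fact: card}
If $\cC$ is a point-finite family of subsets of $X$ with non-empty interior, then $|\cC|\leq\max\{\aleph_0,\dens X\}$.
\end{fact}

\begin{proof}
If $A$ is dense in $X$, then $\cC=\bigcup_{x\in A}\cC_x$.
\end{proof}

\begin{fact}\label{fact: solve}
Let $\delta>0$ and let $f_1,\dots,f_N\in B_{X^*}$ satisfy
\[ \dist\bigl(f_j,\spann\{f_i\colon i<j\}\bigr)>\delta \qquad (j=1,\dots,N). \]
Then for all $a_1,\dots,a_N\in[-1,1]$ there is $x\in X$ such that $\|x\|\leq(1+1/\delta)^N$ and $f_j(x)=a_j$ for each $j$.
\end{fact}

\begin{proof}
By the Hahn--Banach theorem, the above distance is the norm of the restriction of $f_j$ to $\bigcap_{i<j}\ker f_i$. So this subspace contains a vector $w_j$ with $f_j(w_j)=1$ and $\|w_j\|\leq1/\delta$. Put $x_0\coloneqq0$ and $x_j\coloneqq x_{j-1}+(a_j-f_j(x_{j-1}))w_j$. Then $f_i(x_j)=a_i$ for $i\leq j$, and $1+\|x_j\|\leq(1+1/\delta)(1+\|x_{j-1}\|)$. Take $x\coloneqq x_N$.
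\end{proof}

A normed space $X$ is \emph{octahedral} (see \cite{Godefroy}) if, for each finite-dimensional subspace $E$ and each $\e>0$, there is $z\in S_X$ such that
\[ \|x+tz\|\geq(1-\e)(\|x\|+|t|)\qquad(x\in E,\ t\in\R). \]
Standard examples are the infinite-dimensional $L_1(\mu)$ spaces and the spaces with the Daugavet property \cite{KSSW}, which include $C(K)$ for compact $K$ without isolated points. We only need the following consequence of the definition: for each finite set $A\subseteq X$ and each $s>0$, there is $h\in X$ with
\begin{equation}\label{eq: octa}
\|h\|=s \qquad\text{and}\qquad \|x+h\|\geq\|x\|+\frac s2\quad(x\in A).
\end{equation}

\section{Coverings of finite order}\label{sec: order}
This section contains the proof of Theorem~\ref{mth: order}. We first prepare two tools, one in $\R^n$ and one in the dual space. We combine them in Theorem~\ref{thm: nowhere dense}, which holds in every infinite-dimensional normed space; completeness and separability are only used afterwards.

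\subsection{A maximum principle}
The first tool is a variant of Lebesgue's theorem for convex sets. It rests on the familiar observation that, through a point of $\R^n$ lying outside $n-1$ closed convex sets, there is a line that misses all of them. This observation is also used in \cite{DB,DRSS}.

\begin{lemma}\label{lemma: max}
Let $K\subseteq\R^n$ be compact and let $(C_i)_{i\in I}$ be a finite family of closed convex subsets of $\R^n$ that covers $K$. Suppose that each point belongs to $C_i$ for at most $n$ indices $i$. Let $y\in K$ and let $\psi\colon\R^n\to\R$ be strictly convex. Then there are $i\in I$ and $p\in\partial K$ such that
\[ y,p\in C_i \qquad\text{and}\qquad \psi(p)\geq\psi(y). \]
\end{lemma}

\begin{proof}
Put $J\coloneqq\{i\in I\colon y\notin C_i\}$ and $\Omega\coloneqq K\setminus\bigcup_{i\in J}C_i$. Then $y\in\Omega$ and $\overline\Omega\subseteq\bigcup_{i\in I\setminus J}C_i$. Let $p$ be a point where $\psi$ attains its maximum over the compact set $\overline\Omega$. Then $\psi(p)\geq\psi(y)$, and $p$ belongs to some $C_i$ that contains $y$. It remains to show that $p\in\partial K$.

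Suppose that $p$ is an interior point of $K$. The set $J'\coloneqq\{i\in J\colon p\in C_i\}$ has at most $n-1$ elements, because $p$ also lies in some $C_i$ with $i\notin J$. Choose $\rho>0$ such that $B(p,2\rho)$ is contained in $K$ and misses $C_i$ for all $i\in J\setminus J'$. Take points $q_k\in\Omega\cap B(p,\rho)$ with $q_k\to p$.

For each $k$ and each $i\in J'$, there is a hyperplane through $q_k$ that misses $C_i$. Since $|J'|\leq n-1$, some unit vector $v_k$ is parallel to all these hyperplanes. Hence $q_k\pm\rho v_k\in\Omega$. If $v$ is a cluster point of $(v_k)_{k=1}^\infty$, then $p\pm\rho v\in\overline\Omega$. By strict convexity, $\psi$ is larger at one of these two points than at $p$, a contradiction.
\end{proof}

\subsection{Almost supporting functionals}
For a non-empty set $C\subseteq X$ and $\eta>0$, let
\[ N(C,\eta)\coloneqq\Bigl\{f\in B_{X^*}\colon \sup_{x\in C}f(x)\leq\eta\Bigr\}. \]
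When $C$ is close to the origin, these functionals almost support $C$ there. The next lemma says that bounded overlap keeps $N(C,\eta)$ away from all subspaces of small dimension. It is important for us that $\delta$ does not depend on $\eta$.

\begin{lemma}\label{lemma: ramsey}
Let $(C_m)_{m=1}^\infty$ be a sequence of convex subsets of a normed space $X$, and let $n\in\N$ and $r\in(0,1]$. Suppose that:
\begin{enumerate}
\item\label{i: overlap} each point belongs to $C_m$ for at most $n$ indices $m$;
\item\label{i: close} $\dist(0,C_m)\to0$;
\item\label{i: ball} each $C_m$ contains a ball $B(c_m,r)$ with $\|c_m\|\leq1$.
\end{enumerate}
Put $\delta\coloneqq r/(16(n+1)^2)$, and fix $\eta>0$ and $k\in\N$. Then, for all sufficiently large $m$ and every subspace $F\subseteq X^*$ with $\dim F\leq k$, there is $f\in N(C_m,\eta)$ with $\dist(f,F)>\delta$.
\end{lemma}

\begin{proof}
Since $N(C,\eta)$ increases with $\eta$, we may assume that $\eta\leq\delta$. Suppose that the conclusion fails for all $m$ in an infinite set $M\subseteq\N$. For $m\in M$, the set $N(C_m,\eta)$ then lies within distance $\delta$ of $2B_{F_m}$, for some subspace $F_m$ of dimension at most $k$. The ball $2B_{F_m}$ has a $\delta$-net with at most $q$ elements, where $q$ depends only on $k$ and $\delta$. Hence there is a partition
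\[ N(C_m,\eta)=N_{m,1}\cup\dots\cup N_{m,q} \]
into possibly empty \emph{cells} of diameter at most $4\delta$. By \ref{i: close}, after removing finitely many elements from $M$, we can also pick $y_m\in C_m$ with $\|y_m\|\leq\eta$ for each $m\in M$.

Let $I=\{m_0<\dots<m_n\}\subseteq M$. The convex set $C_{m_0}\times\dots\times C_{m_n}$ has non-empty interior and, by \ref{i: overlap}, it misses the diagonal of $X^{n+1}$. Separating these two sets and normalising, we obtain $f^I_0,\dots,f^I_n\in X^*$ such that
\begin{equation}\label{eq: separation}
\sum_{i=0}^nf^I_i=0,\qquad \sum_{i=0}^n\|f^I_i\|=1,\qquad \sum_{i=0}^n\sup_{C_{m_i}}f^I_i\leq0.
\end{equation}
In particular,
\[ \sup_{C_{m_i}}f^I_i\leq-\sum_{j\neq i}f^I_j(y_{m_j})\leq\eta, \]
so $f^I_i\in N(C_{m_i},\eta)$. Give $I$ the colour $(a_0,\dots,a_n)\in\{1,\dots,q\}^{n+1}$ determined by $f^I_i\in N_{m_i,a_i}$. By Ramsey's theorem, we may replace $M$ with an infinite subset and assume that all its $(n+1)$-element subsets have the same colour $(a_0,\dots,a_n)$.

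Fix $I=\{m_0<\dots<m_n\}\subseteq M$ such that at least $n$ elements of $M$ precede $m_0$. We claim that each $f_i^I$ is close to a functional associated with the single set $C_{m_0}$. More precisely, for $i=0,\dots,n$ there is
\begin{equation}\label{eq: transfer}
g_i\in N(C_{m_0},\eta)\qquad\text{with}\qquad\|g_i-f^I_i\|\leq4(n+1)\delta.
\end{equation}
To see this, let $J\subseteq M$ consist of $i$ elements smaller than $m_0$ and $n-i$ elements larger than $m_n$. Put $G\coloneqq J\cup\{m_0\}$ and $H\coloneqq J\cup\{m_i\}$. In both sets the added element has position $i$, counting from $0$, and the elements in the other positions agree. Thus, for $j\neq i$, the functionals $f^G_j$ and $f^H_j$ lie in the same cell. The first equality in \eqref{eq: separation} gives $\|f^G_i-f^H_i\|\leq4n\delta$. Moreover, $f^H_i$ and $f^I_i$ both lie in $N_{m_i,a_i}$. So $g_i\coloneqq f^G_i$ satisfies \eqref{eq: transfer}.

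Since $4(n+1)^2\delta=r/4$, it follows from \eqref{eq: separation} and \eqref{eq: transfer} that
\[ \Bigl\|\sum_{i=0}^ng_i\Bigr\|\leq\frac r4 \qquad\text{and}\qquad \sum_{i=0}^n\|g_i\|\geq1-\frac r4\geq\frac34. \]
On the other hand, \ref{i: ball} gives $g_i(c_{m_0})+r\|g_i\|\leq\eta$ for each $i$. Summing over $i$, we reach the contradiction
\[ \frac{3r}4\leq r\sum_{i=0}^n\|g_i\|\leq(n+1)\eta+\Bigl\|\sum_{i=0}^ng_i\Bigr\|\leq\frac r2. \qedhere \]
\end{proof}

\subsection{The set of unprotected points}
We can now describe where a fat covering of finite order accumulates.

\begin{theorem}\label{thm: nowhere dense}
Let $\cC$ be a uniformly fat covering of finite order of an infinite-dimensional normed space $X$. Then $U(\cC)$ is non-empty, and each member of $\cC$ is nowhere dense in $U(\cC)$.
\end{theorem}

\begin{proof}\setcounter{step}{0}
Let $\cC$ have order at most $n$ and fatness constant $L$, and write $U\coloneqq U(\cC)$.

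\begin{step}
The set $U$ is non-empty.
\end{step}
Take an $n$-dimensional subspace $E$ of $X$. As $\bigcup\cC_0$ is bounded, there is a ball $K$ of $E$, centred at $0$, whose boundary in $E$ misses $\bigcup\cC_0$. If $U$ were empty, finitely many members of $\cC$ would cover $K$. By Lemma~\ref{lemma: max}, one of them would contain both $0$ and a boundary point of $K$, which is impossible.
\smallskip

For the rest of the proof, suppose that some $\widetilde C\in\cC$ is not nowhere dense in $U$. Being closed, $\widetilde C$ contains a non-empty relatively open subset of $U$. After a translation and a dilation of the covering, we may assume that
\begin{equation}\label{eq: good point}
0\in U\qquad\text{and}\qquad U\cap B_X\subseteq\widetilde C.
\end{equation}

\begin{step}
Bodies that accumulate at the origin.
\end{step}
No finite subfamily of $\cC$ covers a neighbourhood of $0$. So we can choose inductively points $y_m$, with $\|y_m\|\leq2^{-m}$, such that $y_m$ lies in no member of $\cC_0\cup\cC_{y_1}\cup\dots\cup\cC_{y_{m-1}}$. The families $\cC_{y_m}$ are pairwise disjoint, and $y_m\notin\widetilde C$. Passing to a subsequence, we may assume that
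\[ \cC_{y_m}=\{C_{m,1},\dots,C_{m,l}\} \]
for a fixed $l\in\{1,\dots,n\}$ and that, for each $j\leq l$, the sequence $(\diam C_{m,j})_{m=1}^\infty$ either tends to $0$ or is bounded away from $0$.

We claim that there is $\delta\in(0,1)$ such that, for each $\eta>0$, the following holds for all sufficiently large $m$:
\begin{equation}\label{eq: corners}
\begin{gathered}
\text{for each $j\leq l$ and each subspace $F\subseteq X^*$ with $\dim F\leq n^2$,}\\
\text{there is $f\in N(C_{m,j},\eta)$ with $\dist(f,F)>\delta$.}
\end{gathered}
\end{equation}
It suffices to find such a $\delta$ for each $j$ separately. If $\diam C_{m,j}\to0$, then eventually $C_{m,j}\subseteq\eta B_X$ and $N(C_{m,j},\eta)=B_{X^*}$. As $X^*$ is infinite dimensional, $\delta=1/2$ works by Riesz's lemma.

Otherwise, write $B(c_m,\rho_m)\subseteq C_{m,j}\subseteq B(c_m,L\rho_m)$. Then $\inf_m\rho_m>0$, and we put $r\coloneqq\min\{1/(2L),\inf_m\rho_m\}$. Since $y_m\in C_{m,j}$, by convexity $C_{m,j}$ contains the ball of radius $r$ centred at $y_m+\frac r{\rho_m}(c_m-y_m)$. This centre has norm at most $\|y_m\|+Lr\leq1$. The sets $C_{m,j}$ ($m\in\N$) are distinct members of $\cC$, so Lemma~\ref{lemma: ramsey} applies to them and proves the claim.

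\begin{step}
An $n$-dimensional section in which all members of $\cC_{y_m}$ lie in one orthant.
\end{step}
Put
\[ \Lambda\coloneqq(1+1/\delta)^{n^2+1},\qquad s\coloneqq\frac1{2\Lambda},\qquad\eta\coloneqq\frac s{9n}, \]
and fix $m$ such that $\|y_m\|\leq\eta$ and \eqref{eq: corners} holds. Since $y_m\notin\widetilde C$, there is $f_0\in S_{X^*}$ with $f_0(y_m)>\sup_{\widetilde C}f_0$. Using \eqref{eq: corners}, choose one after another functionals
\[ f_{j,i}\in N(C_{m,j},\eta)\qquad(1\leq j\leq l,\ 1\leq i\leq n), \]
each at distance greater than $\delta$ from the span of $f_0$ and those chosen before it. By Fact~\ref{fact: solve}, there are $v_1,\dots,v_n\in X$ of norm at most $\Lambda$ such that, for all $i,j,k$,
\[ f_0(v_k)=0\qquad\text{and}\qquad f_{j,i}(v_k)=\begin{cases}1&\text{if }i=k,\\0&\text{if }i\neq k.\end{cases} \]
Define $\Phi\colon\R^n\to X$ by $\Phi(t)\coloneqq y_m+\sum_{k=1}^nt_kv_k$. The range of $\Phi$ misses $\widetilde C$, because $f_0\circ\Phi$ is constantly equal to $f_0(y_m)$. Moreover, $t_i=f_{j,i}(\Phi(t))-f_{j,i}(y_m)$ for every $j$. Therefore,
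\begin{equation}\label{eq: orthant}
\Phi(t)\in\bigcup\cC_{y_m}\quad\implies\quad t_i\leq2\eta\ \text{ for }i=1,\dots,n.
\end{equation}

\begin{step}
Application of the maximum principle.
\end{step}
Let $K\coloneqq\{t\in\R^n\colon\|t\|_1\leq s\}$. For $t\in K$ we have $\|\Phi(t)\|\leq\eta+s\Lambda\leq1$. Thus $\Phi(K)\subseteq B_X\setminus\widetilde C$, and \eqref{eq: good point} shows that $\Phi(K)$ misses $U$. Being compact, $\Phi(K)$ is covered by finitely many members of $\cC$.

Apply Lemma~\ref{lemma: max} to the preimages of these members under $\Phi$, with $y=0$ and $\psi(t)\coloneqq\sum_{i=1}^n(t_i+t_i^2)$. We get $p\in\R^n$ with $\|p\|_1=s$ and $\psi(p)\geq0$, such that $\Phi(p)$ and $\Phi(0)=y_m$ lie in a common member of $\cC$. By \eqref{eq: orthant},
\[ \sum_{i=1}^np_i=2\sum_{i=1}^n\max\{p_i,0\}-\|p\|_1\leq4n\eta-s=-\frac{5s}9. \]
Also, $\sum_{i=1}^np_i^2\leq s^2\leq s/2$. Hence $\psi(p)<0$, a contradiction.
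\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: order}]
Suppose that $\cC$ is a uniformly fat covering of $X$ of finite order. It is countable by Fact~\ref{fact: card}. By Theorem~\ref{thm: nowhere dense}, the non-empty complete metric space $U(\cC)$ is a countable union of nowhere dense sets, which contradicts the Baire category theorem. The remaining assertions follow because every family of balls is uniformly fat and star-$n$-finite families have finite order.
\end{proof}

A tiling is \emph{normal} if its tiles have uniformly bounded diameters and each contains a ball of a fixed radius. Such tilings are uniformly fat, as is any family of homothetic copies of one bounded closed convex set with non-empty interior.

\begin{corollary}
In an infinite-dimensional separable Banach space, every normal tiling has infinite order. So does every covering by homothetic copies of a bounded closed convex set with non-empty interior.
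\end{corollary}

\section{Point-finite coverings of octahedral spaces}\label{sec: octa}
We turn to Theorem~\ref{mth: octa}. Once more, we look for a closed set in which each member of the covering is nowhere dense. This time it is the zero set of a function that measures how deeply a point is covered.

Let $\cB$ be a point-finite covering of $X$ by possibly degenerate balls. For $B\in\cB$, with centre $c_B$ and radius $r_B$, put $d_B(x)\coloneqq r_B-\|x-c_B\|$. Define the \emph{depth} of $x$ by
\[ D(x)\coloneqq\sup_{B\in\cB}d_B(x). \]
We have $d_B(x)\geq0$ exactly when $B$ belongs to the finite non-empty family $\cB_x$. Hence $D$ is finite and non-negative. It is $1$-Lipschitz, as each $d_B$ is.

\begin{proposition}\label{prop: depth}
Let $\cB$ be a point-finite covering of an octahedral Banach space $X$ by possibly degenerate balls. Then the closed set $Z\coloneqq D^{-1}(0)$ is non-empty, and each member of $\cB$ is nowhere dense in $Z$.
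\end{proposition}

\begin{proof}
We first show that, for all $x,c\in X$, there is $z\in Z$ with
\begin{equation}\label{eq: descent}
\|z-x\|\leq2D(x)\qquad\text{and}\qquad\|z-c\|\geq\|x-c\|.
\end{equation}
If $D(x)=0$, take $z=x$. Otherwise, let $h$ be given by \eqref{eq: octa} for
\[ s\coloneqq\frac{D(x)}2\qquad\text{and}\qquad A\coloneqq\{x-c\}\cup\{x-c_B\colon B\in\cB_x\}. \]
For $B\in\cB_x$ we have $d_B(x+h)\leq d_B(x)-s/2\leq\frac34D(x)$. For every other $B\in\cB$ we have $d_B(x)<0$, whence $d_B(x+h)<s=\frac12D(x)$. Thus $x_1\coloneqq x+h$ satisfies
\[ \|x_1-x\|=\tfrac12D(x),\qquad D(x_1)\leq\tfrac34D(x),\qquad\|x_1-c\|\geq\|x-c\|. \]
Repeat this step, keeping the point fixed if its depth becomes $0$. We obtain a sequence $x_0=x,x_1,x_2,\dots$ along which the distance from $c$ does not decrease, and such that
\[ D(x_k)\leq\left(\tfrac34\right)^kD(x)\qquad\text{and}\qquad\|x_{k+1}-x_k\|\leq\tfrac12\left(\tfrac34\right)^kD(x). \]
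As $X$ is complete, it converges to a point $z\in Z$ that satisfies \eqref{eq: descent}. In particular, $Z\neq\emptyset$.

Now fix $B\in\cB$, $w\in Z\cap B$, and $\e>0$. Since $d_B(w)=0$, there is $x\notin B$ with $\|x-w\|<\e$, and then $D(x)<\e$. Applying \eqref{eq: descent} with $c=c_B$, we find $z\in Z$ with $\|z-w\|<3\e$ and $\|z-c_B\|>r_B$. Hence the closed set $B\cap Z$ has empty interior in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: octa}]
Part \ref{i: octa} follows from Fact~\ref{fact: card}, Proposition~\ref{prop: depth}, and the Baire category theorem.

For \ref{i: ell1} we pass to a coordinate subspace, as in \cite{DRSS}. Suppose that $\ell_1(\kappa)$ has a point-finite covering by balls. It has at most $\kappa$ members, by Fact~\ref{fact: card}. Fix a countably infinite set $I\subseteq\kappa$. If $B(c,r)$ meets $\ell_1(I)$, the intersection is the possibly degenerate ball of $\ell_1(I)$ with centre $c|_I$ and radius $r-\|c|_{\kappa\setminus I}\|_1$. So these intersections form a point-finite covering $\cB$ of $\ell_1(I)$, which consists of countably many balls and at most $\kappa$ singletons.

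Let $Z\subseteq\ell_1(I)$ be given by Proposition~\ref{prop: depth}. It has no isolated points, since each of its points lies in a nowhere dense subset. Removing the non-degenerate members of $\cB$ from $Z$ therefore leaves a dense $G_\delta$ subset of a non-empty perfect Polish space. Such a set has cardinality $2^{\aleph_0}$, so it cannot be covered by $\kappa$ singletons.
\end{proof}

The main result of \cite{FLZ} states that no infinite-dimensional separable Banach space that is uniformly rotund and uniformly smooth has a point-finite covering by balls. Together with Theorem~\ref{mth: octa}, it gives the following.

\begin{corollary}
For $1\leq p<\infty$, no infinite-dimensional separable $L_p(\mu)$ space has a point-finite covering by balls.
\end{corollary}

\begin{rem}
In Theorem~\ref{mth: order} and Theorem~\ref{mth: octa}\ref{i: octa}, separability can be weakened to $\dens X<\cov(\cM)$. Here $\cov(\cM)$ is the least number of nowhere dense sets that cover $\R$ or, equivalently, any non-empty perfect Polish space.

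Indeed, both proofs give a non-empty closed set $Z$ in which each member of the point-finite covering $\cC$ is nowhere dense. Starting from one point and adding countably many points at each of countably many stages, we get a countable set $A\subseteq Z$ such that $x\in\overline{A\setminus C}$ whenever $x\in A$ and $C\in\cC_x$. Then $\overline A$ is a perfect Polish space in which each member of $\cC$ is nowhere dense. Hence $\cov(\cM)\leq|\cC|\leq\dens X$. Under Martin's axiom $\cov(\cM)=2^{\aleph_0}$, so both theorems then hold for all densities below that of Klee's example.
\end{rem}

\section{A counterexample in an incomplete space}\label{sec: example}
In this section we prove Theorem~\ref{mth: example}. We combine two known devices. The first is Stone's way of cutting a half-open set into a chain of closed slabs \cite{Stone}, also used in \cite{MZ}. The second is Klee's idea of displacing the centre of each new ball along an unused coordinate \cite{Klee81}. We shape the norm along that coordinate so that the new ball meets the span of the earlier coordinates in a prescribed polytope.

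\subsection{Chains of polytopes and extensions of norms}

\begin{lemma}\label{lemma: chains}
Let $G$ be a non-empty open subset of $\R^k$, $k\geq1$, and let $\e>0$. Then $G$ is the union of a countably infinite star-$2$-finite family of polytopes of $\ell_1$-diameter at most $\e$.
\end{lemma}

\begin{proof}
Call a set \emph{chained} if it is the union of an at most countable star-$2$-finite family of polytopes. A countable disjoint union of chained sets is chained. If $Q$ is a polytope and $f$ is an affine function, then $Q\cap\{f>0\}$ is chained, as witnessed by the non-empty sets of the form $Q\cap\{2^j\leq f\leq2^{j+1}\}$, $j\in\Z$.

Next, let $Q$ and $Q'$ be polytopes, and write $Q'=\bigcap_{i=1}^m\{f_i\leq0\}$ with each $f_i$ affine. Then $Q\setminus Q'$ is the disjoint union of the sets
\[ \bigl(Q\cap\{f_1\leq0,\dots,f_{i-1}\leq0\}\bigr)\cap\{f_i>0\}\qquad(i=1,\dots,m), \]
so it is chained. It follows that the union of an increasing sequence of polytopes is chained. In particular, so is each half-open cube $\prod_{i=1}^k[a_i,a_i+t)$.

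Finally, $G$ is a countable disjoint union of half-open dyadic cubes of $\ell_1$-diameter at most $\e$. The resulting family of polytopes is infinite, because $G$ is not compact.
\end{proof}

\begin{lemma}\label{lemma: extension}
Let $E$ be a finite-dimensional normed space and let $Q\subseteq B_E$ be a polytope. Equip $E\oplus\R e$ with the norm whose unit ball is
\[ \conv\bigl(B_E\cup(e+Q)\cup(-e-Q)\bigr). \]
This norm extends that of $E$, and $\|x+e\|=1+\dist(x,Q)$ for all $x\in E$.
\end{lemma}

\begin{proof}
Let $x\in E$ and $t\geq0$. The norm of $x+te$ is the infimum of $\|w\|_E+a+b$ over all representations
\[ x+te=w+a(e+q)-b(e+q'),\qquad w\in E,\quad a,b\geq0,\quad q,q'\in Q. \]
In each of them $a=t+b$ and $x-tq=w+b(q-q')$. As $\|q-q'\|_E\leq2$, we get
\[ \|w\|_E+a+b=t+\|w\|_E+2b\geq t+\dist(x,tQ), \]
where the distance is taken in $E$. Equality holds for $b=0$ and a suitable $q$. Thus $\|x+te\|=t+\dist(x,tQ)$, and the two assertions are the cases $t=0$ and $t=1$.
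\end{proof}

\subsection{The tiling}

\begin{proof}[Proof of Theorem~\ref{mth: example}]\setcounter{step}{0}
Let $(e_j)_{j=1}^\infty$ be the canonical basis of $c_{00}$, and put $E_0\coloneqq\{0\}$ and $E_k\coloneqq\spann\{e_1,\dots,e_k\}$. Partition $\N$ into the sets
\[ M_0\coloneqq\{1\},\qquad M_k\coloneqq\{2^{k-1}(2i-1)+1\colon i\in\N\}\quad(k\geq1). \]
Note that $\min M_k>k$ for each $k\geq0$.

\begin{step}
Construction of the norm and of the centres.
\end{step}
By induction on $k\geq0$, we define a polyhedral norm $\|\cdot\|\leq\|\cdot\|_1$ on $E_k$, and polytopes $P_j\subseteq E_k$ ($j\in M_k$) of $\ell_1$-diameter at most $\e$. Whenever $P_j$ has been defined, we pick $x_j\in P_j$ and set
\[ Q_j\coloneqq P_j-x_j\qquad\text{and}\qquad c_j\coloneqq x_j-e_j. \]
Since $j>k$ for $j\in M_k$, we will have $P_j,Q_j\subseteq E_{j-1}$ and $c_j\in E_j$. To start, let $P_1\coloneqq\{0\}$.

Let $k\geq1$ and suppose that the earlier stages are complete. Each $i\leq k$ belongs to $M_l$ for some $l<k$, so $Q_i$ and $c_i$ are already defined. The polytope $Q_k$ contains $0$, and its elements have $\ell_1$ norm at most $\e$. In particular, it lies in the unit ball of $E_{k-1}$. Extend the norm to $E_k$ by Lemma~\ref{lemma: extension}, with $e=e_k$ and $Q=Q_k$. The new unit ball is a polytope that contains $\pm e_1,\dots,\pm e_k$, so $\|\cdot\|\leq\|\cdot\|_1$ on $E_k$. The set
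\[ G_k\coloneqq\{x\in E_k\setminus E_{k-1}\colon\|x-c_i\|>1\text{ for }i=1,\dots,k\} \]
is non-empty and open in $E_k$. Apply Lemma~\ref{lemma: chains} to it, and enumerate the resulting polytopes without repetitions as $(P_j)_{j\in M_k}$. This completes the induction.

We have obtained a norm on $c_{00}$. It is polyhedral, since each finite-dimensional subspace lies in some $E_k$. Its unit ball is the convex hull of the sets $\pm(e_j+Q_j)$, $j\in\N$, whose elements have $\ell_1$ norm at most $1+\e$. This gives the inequalities in the statement. Furthermore, the sets $\{0\},G_1,G_2,\dots$ are pairwise disjoint, so the whole family $(P_j)_{j=1}^\infty$ is star-$2$-finite.

\begin{step}
The balls $B_j\coloneqq B(c_j,1)$ cover $c_{00}$.
\end{step}
By Lemma~\ref{lemma: extension},
\begin{equation}\label{eq: distance}
\|x-c_j\|=\|(x-x_j)+e_j\|=1+\dist(x,P_j)\qquad(x\in E_{j-1}).
\end{equation}
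Hence $P_j\subseteq B_j$, and the balls cover $E_0$ and each $G_k$. Since
\[ E_k\subseteq E_{k-1}\cup B_1\cup\dots\cup B_k\cup G_k, \]
by induction they cover each $E_k$.

\begin{step}
The covering is a star-$2$-finite tiling.
\end{step}
Let $i<j$, and let $k\geq1$ be such that $j\in M_k$. As $c_i\in E_{j-1}$, \eqref{eq: distance} gives
\[ \|c_i-c_j\|=1+\dist(c_i,P_j). \]
If $i\leq k$, then $\dist(c_i,P_j)>1$, because $P_j$ is a compact subset of $G_k$. So $\|c_i-c_j\|>2$. If $i>k$, then $P_j\subseteq E_{i-1}$, and a second use of \eqref{eq: distance} yields
\[ \|c_i-c_j\|=2+\dist(P_i,P_j). \]
In either case $\|c_i-c_j\|\geq2$, so $B_i$ and $B_j$ have disjoint interiors. Moreover, they can meet only if the compact sets $P_i$ and $P_j$ do. Therefore each ball meets at most two others.
\end{proof}

\end{document}
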